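\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ques}[theo]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vvec}{\mathrm{Vec}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\sso}{\mathfrak{so}}
\newcommand{\be}{\mathbf{e}}

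\begin{document}
\title{The classification of modular fusion categories\\ of global dimension $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\geq5$ be a prime. We prove that no modular fusion category of global dimension $p^2$ is simple. This answers a question of Z.~Yu and completes the classification in this dimension; in particular, such a category is pointed unless $p=5,7$ or $11$. As a consequence, every spherical fusion category of prime global dimension $p\neq5$ is pointed.
\end{abstract}

\section{Introduction}

For an odd prime $p$, fusion categories of Frobenius-Perron dimension $p$ or $p^2$ are pointed \cite{ENO}. The corresponding problem for the global dimension is harder, because a category of integer global dimension may have simple objects whose dimensions are irrational and small. For example, the product of the Fibonacci category $\C(\ssl_2,3)_\ad$ with its non-unitary Galois conjugate has global dimension $5$.

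Ostrik \cite{O} classified the spherical fusion categories of integer global dimension at most $5$. Schopieray \cite{S1} proved that pre-modular fusion categories of prime global dimension $p\neq5$ are pointed, and obtained the same conclusion without a braiding when $(p-1)/2$ is an odd prime. Meng and Yu \cite{MY} recently extended the latter result to primes $p=4q+1$, with $q$ an odd prime, provided that $2$ is a primitive root modulo $q$, or that $p<2^{22}$ and $p\neq29$. Pre-modular fusion categories of global dimension $2p$ are classified in \cite{Y3}.

Modular fusion categories of global dimensions $4$ and $9$ are known \cite{O,Y1}, and there are simple ones of dimension $9$. For $p\geq5$, Yu \cite{Y2} classified the \emph{non-simple} modular fusion categories of global dimension $p^2$. Whether simple ones exist was left open in \cite[Question 4.16]{Y2}, with the remark that a negative answer would also settle the spherical fusion categories of prime global dimension.

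In this paper we give the negative answer. Thus the hypothesis of non-simplicity can be removed from Yu's classification, and all pre-modular fusion categories of global dimension $p^2$ are pointed when $p\geq13$ (Theorem \ref{main}). We also classify the spherical fusion categories of global dimension $p$ for every prime $p$ (Theorem \ref{prime}). Our arguments need no computer search.

The method is to sort the simple objects by their twists. For each twist, the modular relation determines the tensor $\sum_X\dim(X)\otimes\dim(X)$, and this tensor has very few decompositions into squares of cyclotomic integers. A congruence for the $S$-matrix and the Frobenius-Perron theorem eliminate most of them, and the remaining ones produce an object of Frobenius-Perron dimension $2\cos(\pi/p)$. The closest earlier ideas are the trace estimates for Gaussian periods in \cite{MY,Y3}, the orthogonality of the conjugates of the dimension vector as used in \cite{Y3}, and Schopieray's study \cite{S2} of the block of the $S$-matrix of a Drinfeld center on the Galois orbit of the unit object. Recovering integer vectors from their inner products is a classical device from the Brauer-Suzuki theory of exceptional characters.

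\begin{table}[htb]
\centering
\caption{Notation}
\begin{tabular}{|c|l|}
\hline $\zeta_n$, $\sigma_a$ & $e^{2\pi i/n}$, and the automorphism $\zeta_n\mapsto\zeta_n^a$\\
\hline $\Or(\C)$, $I$ & the isomorphism classes of simple objects, and the unit object\\
\hline $d_X$, $\Or_X$ & the dimension and the Galois orbit of a simple object $X$\\
\hline $[\alpha]$, $[\alpha,\beta]$ & $\alpha\otimes\alpha$ and $\alpha\otimes\beta+\beta\otimes\alpha$ in $\Q(\zeta_p)\otimes_\Q\Q(\zeta_p)$\\
\hline $\equiv$ & congruence modulo $1-\zeta_p$ in $\Z[\zeta_p]$\\
\hline
\end{tabular}
\end{table}

Section \ref{sec2} collects the results we quote and two lemmas on cyclotomic integers. In Section \ref{sec3} we show that, in the absence of non-trivial invertible objects, the $T$-matrix has order $p$ and the dimensions of simple objects are units. Section \ref{sec4} determines the possible dimensions and proves the classification theorems.

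\section{Preliminaries}\label{sec2}

We work over $\mathbb{C}$ and refer to \cite{BK,EGNO} for background. Except in Theorem \ref{prime}, $p$ is a prime with $p\geq5$.

\subsection{Fusion categories and dimensions}

We write $\Gr(\C)$, $\C_\pt$ and $\C_\ad$ for the Grothendieck ring, the maximal pointed subcategory and the adjoint subcategory of a fusion category $\C$. We call $\C$ simple if its only fusion subcategories are $\vvec$ and $\C$. Grothendieck equivalence means isomorphism of fusion rings. The following statements are contained in \cite[Propositions 4.1 and 4.2, Theorem 4.15]{Y2}, whose notation for quantum group categories we keep.

\begin{theo}[Yu]\label{yu}
Let $\C$ be a non-pointed pre-modular fusion category of global dimension $p^2$.
\begin{enumerate}
\item If $\C$ is not modular, or if $\C_\pt\neq\vvec$, then $p=5$.
\item If $\C$ is modular and not simple, then $\C$ is Grothendieck equivalent to one of
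\begin{equation}\label{list}
\begin{cases}
\C(\ssl_2,3)_\ad^{\boxtimes2}\boxtimes\vvec_{\Z_5},\quad \C(\ssl_2,3)_\ad^{\boxtimes4}, & p=5,\\
\C(\ssl_2,5)_\ad^{\boxtimes3}, & p=7,\\
\C(\ssl_2,9)_\ad\boxtimes\C(\sso_5,\frac52)_\ad, & p=11.
\end{cases}
\end{equation}
Each of these four fusion rings occurs.
\end{enumerate}
\end{theo}

We will find subcategories by means of the following standard fact.

\begin{lemm}\label{small}
Let $X$ be a simple object of a fusion category $\C$ with $\FPdim(X)=2\cos(\pi/p)$. Then $X^*\otimes X$ generates a fusion subcategory of rank $(p-1)/2$.
\end{lemm}
\begin{proof}
Consider the bipartite graph of the functor $X\otimes-$ on two copies of $\Or(\C)$. The Frobenius-Perron dimensions form a positive eigenvector, so each component has norm $2\cos(\pi/p)$. It is therefore an ADE diagram with Coxeter number $p$ \cite[Chapter 1]{GHJ}, which must be $A_{p-1}$ since $p$ is odd. The vertices at even distance from $I$ are the simple objects of the subcategory in question.
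\end{proof}

\subsection{Modular data and Galois symmetry}

Let $\C$ be a modular fusion category with braiding $c$ and twist $\theta$. Put $S_{X,Y}=\Tr(c_{Y,X^*}c_{X^*,Y})$ and $T=\mathrm{diag}(\theta_X)$. The matrix $S/\sqrt{\dim(\C)}$ is symmetric and unitary, $\overline{S_{X,Y}}=S_{X^*,Y}$, and
\begin{equation}\label{balance}
\theta_X\theta_YS_{X,Y}=\sum_W N_{X^*,Y}^W\theta_Wd_W.
\end{equation}
We have $(ST)^3=\tau^+S^2$, where $\tau^+=\sum_Xd_X^2\theta_X$, and $\tau^+/\sqrt{\dim(\C)}$ is a root of unity. The numbers $d_X=S_{X,I}$ are non-zero and totally real, and $\dim(\C)/d_X^2$ is an algebraic integer. The characters of $\Gr(\C)$ are the maps $h_Y(X)=S_{X,Y}/d_Y$ for $Y\in\Or(\C)$. Hence every Galois automorphism $\sigma$ defines a permutation $\hat\sigma$ of $\Or(\C)$ by $\sigma\circ h_Y=h_{\hat\sigma(Y)}$.

Let $N$ be the order of $T$. We use three further results.
\begin{itemize}
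\item The entries of $S$ lie in $\Z[\zeta_N]$ \cite{NS}.
\item The primes dividing $N$ are those dividing the norm of $\dim(\C)$ \cite[Theorem 3.9]{BNRW}.
\item If scalar multiples $s$ and $t=\mathrm{diag}(t_X)$ of $S$ and $T$ satisfy $s^4=1$ and $(st)^3=s^2$, then $t_{\hat\sigma(X)}=\sigma^2(t_X)$ \cite[Theorem II]{DLN}.
\end{itemize}

\subsection{Cyclotomic integers}

The residue map $\Z[\zeta_p]\to\F_p$, $\zeta_p\mapsto1$, is Galois invariant. For $\alpha\equiv r$ with $0\leq r<p$, put
\[
\nu(\alpha)=\frac{r(p-r)}2,\qquad \ex(\alpha)=\frac12\Tr_{\Q(\zeta_p)/\Q}(\alpha\bar\alpha)-\nu(\alpha).
\]
Both functions are invariant under Galois conjugation and change of sign. We call $\ex(\alpha)$ the excess of $\alpha$. The next lemma rests on a formula of Cassels \cite{Ca}.

\begin{lemm}\label{excess}
We have $\ex(\alpha)\geq0$, with equality if and only if $\alpha$ is a sum of $r$ distinct $p$-th roots of unity.
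\end{lemm}
\begin{proof}
There are unique integers $a_i$ with $\alpha=\sum_{i=0}^{p-1}a_i\zeta_p^i$ and $\sum_ia_i=r$. The trace of $\alpha\bar\alpha$ is $p\sum_ia_i^2-r^2$, so $\ex(\alpha)=\frac p2\sum_ia_i(a_i-1)$.
\end{proof}

Let $K\subseteq\Q(\zeta_p)$ be a real subfield of degree $m$, let $f=(p-1)/m$, and write $\Tr_K$ for $\Tr_{K/\Q}$. The Gaussian periods $\eta_1,\dots,\eta_m$ are the sums over the orbits of $\Gal(\Q(\zeta_p)/K)$ on the primitive $p$-th roots of unity. They form an integral basis of $K$, and
\begin{equation}\label{periods}
\eta_i\equiv f,\qquad \sum_i\eta_i=-1,\qquad \Tr_K(\eta_i\eta_k)=p\delta_{i,k}-f.
\end{equation}
As noted in \cite{MY,Y3}, an irrational algebraic integer $\alpha=\sum_ia_i\eta_i$ therefore satisfies
\begin{equation}\label{variance}
m\Tr_K(\alpha^2)-\Tr_K(\alpha)^2=p\sum_{i<k}(a_i-a_k)^2\geq p(m-1).
\end{equation}

A tensor $\sum\alpha\otimes\beta\in\Q(\zeta_p)\otimes_\Q\Q(\zeta_p)$ is determined by its \emph{values} $\sum\sigma_a(\alpha)\sigma_b(\beta)$, where $a,b\in\F_p^\times$. For instance, $\sum_i[\eta_i]$ has the value $p-f$ if $\sigma_a=\sigma_b$ on $K$, and $-f$ otherwise.

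\begin{lemm}\label{decomp}
Partition the set of all $p$-th roots of unity into $n+g$ non-empty parts, where $n\geq2$ and $g\geq0$, and let $\beta_1,\dots,\beta_n,\gamma_1,\dots,\gamma_g$ be the sums over the parts. Put $\Gamma=\sum_l\Z\gamma_l$ and $\gamma=\sum_l\gamma_l$. Suppose that non-zero elements $\alpha_1,\dots,\alpha_k\in\Z[\zeta_p]$ satisfy
\[
\sum_{i=1}^k[\alpha_i]=\sum_{i=1}^n[\beta_i]+Q,\qquad Q\in\Gamma\otimes\Gamma.
\]
Then, up to order and signs, one of the following holds.
\begin{enumerate}
\item The $\alpha_i$ are $\beta_1+\lambda,\dots,\beta_n+\lambda,\mu_1,\dots,\mu_{k-n}$, where $\lambda,\mu_i\in\Gamma$ and
\[
n[\lambda]-[\lambda,\gamma]+\sum_i[\mu_i]=Q.
\]
\item We have $n=4$, $g=0$, and the $\alpha_i$ are $\beta_2+\beta_3$, $\beta_1+\beta_3$, $\beta_1+\beta_2$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $\Lambda$ be the group generated by the $\beta_i$ and $\gamma_l$. The only relation among these generators is that their sum is zero, and $\Q\Lambda\cap\Z[\zeta_p]=\Lambda$. A $\Q$-linear form $\phi$ vanishing on $\Lambda$ satisfies $\sum_i\phi(\alpha_i)^2=0$, so all $\alpha_i$ lie in $\Lambda$.

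For $i<n$, let $\phi_i:\Lambda\to\Z$ send $\beta_i$ to $1$, $\beta_n$ to $-1$ and the other generators to $0$. The common kernel of the $\phi_i$ is $\Gamma$. The vectors $v_i=(\phi_i(\alpha_1),\dots,\phi_i(\alpha_k))\in\Z^k$ satisfy $\langle v_i,v_l\rangle=1+\delta_{i,l}$. Their supports are thus $2$-element sets, any two of which meet in exactly one point, where the two entries agree. Such sets either have a common point or are the three sides of a triangle.

In the first case we may assume $v_i=\be_i-\be_n$, where $\be_i$ is the standard basis. Then $\alpha_i-\beta_i\in\Gamma$ for $i\leq n$, and $\alpha_i\in\Gamma$ for $i>n$. Applying $\phi_i\otimes\id$ to the hypothesis gives $\alpha_i-\alpha_n=\beta_i-\beta_n$, so $\lambda=\alpha_i-\beta_i$ does not depend on $i\leq n$. Since $\sum_i\beta_i=-\gamma$, we obtain (1).

In the second case $n=4$, and we may assume $v_1=\be_2+\be_3$, $v_2=\be_1+\be_3$, $v_3=\be_1+\be_2$. Applying $(\phi_1+\phi_2+\phi_3)\otimes\id$ gives $\beta_1+\beta_2+\beta_3-3\beta_4\in2\Lambda$. If $g>0$, the $\beta_i$ are part of a basis of $\Lambda$, so this is impossible. Hence $\Gamma=0$, the $\phi_i$ separate the elements of $\Lambda$, and (2) follows.
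\end{proof}

Finally, let $\zeta$ be a primitive $p$-th root of unity, $B=\pm1$, $j\in\F_p$ and $(a,b)\in\F_p^2\setminus\{0\}$. Then
\begin{equation}\label{conic}
\sum_{\substack{x,y\in\F_p\\x^2+By^2=j}}\zeta^{2(ax+by)}=\Big(\frac{-B}p\Big)\sum_{k\in\F_p^\times}\zeta^{-jk-(a^2+Bb^2)/k}.
\end{equation}
To see this classical identity, write the left side as $\frac1p\sum_{k,x,y}\zeta^{k(x^2+By^2-j)+2(ax+by)}$. The terms with $k=0$ cancel. For $k\neq0$, completing the squares leaves two quadratic Gauss sums with product $\big(\frac{-B}p\big)p$.

\section{Twists and dimensions of simple objects}\label{sec3}

From here to the end of Subsection \ref{sub2}, $\C$ is a modular fusion category with
\[
\dim(\C)=p^2\quad\text{and}\quad\C_\pt=\vvec.
\]
Let $K$ be the field generated by the $d_X$, and let $m=[K:\Q]=|\Or_I|$.

\subsection{The order of the $T$-matrix}

The order $N$ of $T$ is a power of $p$. The root of unity $\tau^+/p$ lies in $\Q(\zeta_N)$, so it equals $\epsilon\kappa^3$ for unique $\epsilon=\pm1$ and $\kappa$ with $\kappa^N=1$. Then $s=\epsilon S/p$ and $t=\kappa^{-1}T$ satisfy $s^4=1$ and $(st)^3=s^2$, and $t$ has order $N$. Since $\sum_Xh_Y(X)h_Y(X^*)=p^2/d_Y^2$, we have $d_{\hat\sigma(Y)}^2=\sigma(d_Y^2)$. Consequently
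\begin{equation}\label{galois}
\sigma(S_{X,Y})=\pm S_{X,\hat\sigma(Y)}=\pm S_{\hat\sigma(X),Y},\qquad t_{\hat\sigma_a(X)}=t_X^{a^2},
\end{equation}
where the first sign depends only on $\sigma$ and $Y$. In particular, the objects of $\Or_I$ have dimension $\pm1$, and orthogonality of the columns of $S$ gives
\begin{equation}\label{orth}
\sum_X\sigma(d_X)\sigma'(d_X)=p^2\delta_{\sigma,\sigma'},\qquad\sigma,\sigma'\in\Gal(K/\Q).
\end{equation}

\begin{lemm}\label{identity}
For $Y,W\in\Or(\C)$ and $a,b,k\in(\Z/N\Z)^\times$,
\[
\sum_X\sigma_a(S_{X,Y})\sigma_b(S_{X,W})\,t_X^k=\epsilon p\,t_Y^{-a^2/k}t_W^{-b^2/k}\sigma_{ab/k}(S_{Y,W}).
\]
\end{lemm}
\begin{proof}
The relation $(st)^3=s^2$ says that $StS=\epsilon p\,t^{-1}St^{-1}$. By (\ref{galois}), the entry at $(\hat\sigma_a(Y),\hat\sigma_b(W))$ gives the case $k=1$. For general $k$, apply $\sigma_k$ to this case with $a/k$ and $b/k$ in place of $a$ and $b$.
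\end{proof}

Let $Z$ be the simple object with $h_Z=\FPdim$. Thus
\begin{equation}\label{fp}
\FPdim(X)=|S_{X,Z}/d_Z|,\qquad\FPdim(\C)=p^2/d_Z^2.
\end{equation}
The first assertion below is the modular case of \cite[Lemma 2.1]{Y3}.

\begin{lemm}\label{unique}
We have $|d_Z|<|d_X|$ for all $X\neq Z$. Moreover, $d_Z$ is irrational, so $m\geq2$ and $Z\notin\Or_I$. If $\sigma$ fixes $K$, then $\hat\sigma(Z)=Z$; in particular, all $S_{X,Z}$ lie in $K$.
\end{lemm}
\begin{proof}
Since $\C_\ad$ is the centralizer of $\C_\pt$ \cite[Corollary 3.27]{DGNO}, we have $\C_\ad=\C$. Hence multiplication by $\sum_YYY^*$ on $\Gr(\C)$ is given by an irreducible non-negative matrix. Its eigenvalues are the numbers $p^2/d_X^2$, and its largest eigenvalue $p^2/d_Z^2$ is simple. If $Z=I$, then $\FPdim(\C)=p^2$ and $\C$ is pointed \cite[Proposition 8.32]{ENO}, contrary to our assumption. So $0<|d_Z|<1$, and the algebraic integer $d_Z$ is irrational. If $\sigma$ fixes $K$, then $d_{\hat\sigma(Z)}^2=d_Z^2$, so $\hat\sigma(Z)=Z$ and $\sigma$ fixes $S_{X,Z}=d_Zh_Z(X)$.
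\end{proof}

\begin{prop}\label{level}
We have $N=p$.
\end{prop}
\begin{proof}
Since $K\neq\Q$, we have $N>1$. Suppose that the set $\Or'=\{X\mid t_X^p\neq1\}$ is non-empty. By (\ref{galois}), it is a union of Galois orbits of size at least $p(p-1)/2$. From (\ref{orth}) we get
\begin{equation}\label{traces}
\sum_X\Tr_K(d_X)^2=mp^2=\sum_X\Tr_K(d_X^2).
\end{equation}
The orbit $\Or_I$ contributes $m^3$ to the first sum, so $m\leq p$.

Assume first that $K\not\subseteq\Q(\zeta_p)$. Then $m=p$, $K\subseteq\Q(\zeta_{p^2})$, and $\Tr_K(d_X)=0$ for $X\notin\Or_I$. Choose $a$ of order $p-1$ modulo $N$. Since $\sigma_a$ fixes $K$ and $p\nmid a^2-1$, (\ref{galois}) gives $t_Y=1$ for $Y\in\Or_I$. So for $X\in\Or'$ the number $d_X$ has trace zero, and it does not lie in $K\cap\Q(\zeta_p)=\Q$. Write $d_X=\sum_{i=0}^{p-1}\alpha_i\zeta_{p^2}^i$ with $\alpha_i\in\Z[\zeta_p]$. The automorphism $\sigma_a$ permutes the terms with $i\neq0$ cyclically, so none of them vanishes. The terms are orthogonal for the Hermitian trace form, and the conjugates of a non-zero algebraic integer have mean square absolute value at least $1$. Hence the conjugates of $d_X^2$ have mean at least $p-1$, and
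\[
p^2\geq\sum_{Y\in\Or_X}d_Y^2\geq\frac{p(p-1)^2}2,
\]
which is false for $p\geq5$.

Thus $K\subseteq\Q(\zeta_p)$. Then $\hat\sigma_{1+p}$ fixes $Z$ and the objects of $\Or_I$, so none of these lies in $\Or'$. By (\ref{variance}) and (\ref{traces}), at most $mp\leq p(p-1)/2$ simple objects have irrational dimension. As $Z$ is one of them, all objects of $\Or'$ have integer dimension. They contribute at least $m^2p(p-1)/2$ to the first sum in (\ref{traces}). Therefore $m=2$ and $\sum_{X\notin\Or'}\Tr_K(d_X)^2\leq2p$. On the other hand, Lemma \ref{identity} gives
\[
\sum_X\Tr_K(d_X)^2\,t_X=\epsilon p\Big(\sum_{Y\in\Or_I}t_Y^{-1}\Big)^2.
\]
The terms with $X\in\Or'$ cancel, because $\Tr_K(d_X)^2$ is constant on Galois orbits and the average of $t_X^{a^2}$ over $a\in1+p\Z/N\Z$ is zero. So the sum of two $p$-th roots of unity on the right has all its conjugates of absolute value at most $\sqrt2$. But any such sum has a conjugate of absolute value at least $2\cos(\pi/p)>\sqrt2$.
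\end{proof}

Fix a primitive $p$-th root of unity $\zeta$, taking $\zeta=t_I$ if $t_I\neq1$. For $j,x\in\F_p$ put
\[
\T_j=\{X\in\Or(\C)\mid t_X=\zeta^j\},\qquad c_x=\zeta^{2x}+\zeta^{-2x}.
\]
The permutation $\hat\sigma_a$ maps $\T_j$ onto $\T_{a^2j}$, and acts on dimensions as $\pm\sigma_a$. Fourier inversion in Lemma \ref{identity} gives
\begin{equation}\label{key}
\begin{split}
\sum_{X\in\T_j}\sigma_a(S_{X,Y})\sigma_b(S_{X,W})={}&\frac1p\sum_{X\in\Or(\C)}\sigma_a(S_{X,Y})\sigma_b(S_{X,W})\\
&+\epsilon\sum_{k\in\F_p^\times}\zeta^{-jk}t_Y^{-a^2/k}t_W^{-b^2/k}\sigma_{ab/k}(S_{Y,W}).
\end{split}
\end{equation}
We use this only for $Y=I$ and $Y=Z$. These columns of $S$ are real, so the first term on the right vanishes unless $\hat\sigma_a(Y)=\hat\sigma_b(W)$.

\subsection{A congruence for the $S$-matrix}

The first half of the next proof adapts the proof that the character ring of a finite group has connected spectrum \cite[\S11.4]{Se}.

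\begin{prop}\label{cong}
For all $X,Y\in\Or(\C)$ we have $S_{X,Y}\equiv d_Xd_Y$, and $d_X$ is an algebraic unit. In particular, no entry of $S$ is zero.
\end{prop}
\begin{proof}
Let $\mathcal B$ be the set of $Y$ for which $h_Y$ and $h_I$ reduce to the same homomorphism $\Gr(\C)\to\F_p$. It is Galois stable, so $\sum_{Y\in\mathcal B}d_Y^2$ is a positive integer. By the Chinese remainder theorem, there is $x\in\Gr(\C)$ with $h_Y(x)\equiv1$ for $Y\in\mathcal B$ and $h_Y(x)\equiv0$ otherwise. After replacing $x$ by $x^{p^k}$ for large $k$, these congruences hold modulo $p^2$. Now $\sum_Yd_Y^2h_Y(x)$ is $p^2$ times the coefficient of $I$ in $x$. Hence $p^2$ divides $\sum_{Y\in\mathcal B}d_Y^2$, which forces $\mathcal B=\Or(\C)$. Thus $h_Y(X)\equiv d_X$ for all $X,Y$, and the congruence follows.

Since $d_Y$ divides $p$ and all its conjugates have absolute value less than $p$, it is a unit times $(1-\zeta_p)^v$ with $0\leq v<p-1$. For $X=\hat\sigma_a(I)$ we have $d_X=\pm1$, and
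\[
a^v\equiv\frac{\sigma_a(d_Y)}{d_Y}=\frac{S_{X,Y}}{d_Xd_Y}=\frac{h_Y(X)}{d_X}\equiv1.
\]
This holds for every $a\in\F_p^\times$, so $v=0$.
\end{proof}

The \emph{residue} of a simple object $X$ is the integer $r$ with $1\leq r\leq(p-1)/2$ and $d_X\equiv\pm r$. It is constant on Galois orbits. Taking traces in $\sum_X|S_{X,Y}|^2=p^2$ and using Lemma \ref{excess}, we obtain for every $Y$
\begin{equation}\label{budget}
\frac{p^2(p-1)}2-\sum_X\nu(d_Xd_Y)=\sum_X\ex(S_{X,Y})\geq0.
\end{equation}

\begin{rema}\label{signs}
Given signs $\varsigma_X$ with $\varsigma_I=1$, we may replace $S_{X,Y}$ by $\varsigma_X\varsigma_YS_{X,Y}$ and $d_X$ by $\varsigma_Xd_X$. This preserves (\ref{galois})--(\ref{budget}), Lemma \ref{unique}, Proposition \ref{cong} and the relation $\sigma(S_{X,Y}/d_Y)=S_{X,\hat\sigma(Y)}/d_{\hat\sigma(Y)}$. We use this freedom below to drop the signs from lists of dimensions.
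\end{rema}

\section{Modular fusion categories of global dimension $p^2$}\label{sec4}

\subsection{Modular fusion categories with $t_I=1$}\label{sub1}

In this subsection we assume $t_I=1$. Let $\eta_1,\dots,\eta_m$ be the Gaussian periods of $K$, and put
\[
f=(p-1)/m,\qquad u_X=S_{X,Z},\qquad\ell=\Tr_K(d_Z).
\]
Formula (\ref{key}) with $Y=W=I$ gives
\begin{equation}\label{Adim}
\sum_{X\in\T_j}[d_X]=\sum_i[\eta_i]+
\begin{cases}(f-\epsilon)[1],&j\neq0,\\(f+\epsilon(p-1))[1],&j=0.\end{cases}
\end{equation}
Apply Lemma \ref{decomp} with $\beta_i=\eta_i$ and $\gamma=1$, and recall that dimensions are units. The dimensions in $\T_j$ are then $\eta_1+\lambda_j,\dots,\eta_m+\lambda_j$ for some $\lambda_j\in\Z$, together with $n_j$ copies of $1$. Here $m\lambda_j^2-2\lambda_j+n_j$ is the coefficient of $[1]$ in (\ref{Adim}). This number is non-negative and $f<p-1$, so $\epsilon=1$. Hence
\begin{equation}\label{Acount}
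\begin{split}
mn_j&=p-m-(m\lambda_j-1)^2\qquad(j\neq0),\\
m(n_0-m)&=(m+1)(p-m)-(m\lambda_0-1)^2.
\end{split}
\end{equation}

\begin{lemm}\label{Azero}
We have $\T_0=\Or_I\cup\Or_Z$ and $|\Or_Z|=m$. Moreover, $u_X=f-1$ for $X\in\Or_Z$, and $\ell=m\lambda_0-1$ satisfies $\ell^2=(m+1)(p-m)$.
\end{lemm}
\begin{proof}
The list of squared dimensions in $\T_j$ is Galois stable, so it equals the list for $\T_{4j}$. By Lemma \ref{unique}, $Z\in\T_0$. Let $Z_i\in\T_0$ be the object of dimension $\eta_i+\lambda_0$, with $Z=Z_1$. Each conjugate of $d_Z^2$ occurs equally often among the $d_{Z_i}^2$, hence exactly once. Therefore $\Or_Z=\{Z_1,\dots,Z_m\}$, $d_{\hat\sigma(Z)}=\sigma(d_Z)$ and $\ell=m\lambda_0-1$. It follows that
\[
u_{\hat\sigma(I)}=\sigma(d_Z),\qquad u_{\hat\sigma(Z)}=\sigma(u_Z).
\]

Formula (\ref{key}) with $Y=I$ and $W=Z$ gives
\begin{equation}\label{Across}
\sum_{X\in\T_0}\sigma(d_X)u_X=f\ell\qquad\text{for all }\sigma\in\Gal(K/\Q).
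\end{equation}
Thus $\sum_i\sigma(\eta_i)u_{Z_i}$ does not depend on $\sigma$. The matrix $(\sigma(\eta_i))_{\sigma,i}$ is invertible and has all row sums $-1$, so the $u_{Z_i}$ have a common value $e$. They are the conjugates of $u_Z$, so $e\in\Z$. Now (\ref{key}) with $Y=W=Z$ gives
\begin{equation}\label{Acol}
\sum_{X\in\T_j}[u_X]=\sum_i[\eta_i]+
\begin{cases}(f-e)[1],&j\neq0,\\(f+e(p-1))[1],&j=0.\end{cases}
\end{equation}

Let $\R=\T_0\setminus(\Or_I\cup\Or_Z)$; it consists of $n_0-m$ objects of dimension $1$. By Lemma \ref{decomp}, exactly $m$ of the $u_X$ with $X\in\T_0$ are irrational. These are the ones with $X\in\Or_I$, so $u_X$ is a non-zero integer for $X\in\R$. Subtracting (\ref{Adim}) from (\ref{Acol}) for $j=0$, and evaluating (\ref{Across}), we find
\begin{equation}\label{AR}
\sum_{X\in\R}(u_X^2-1)=m(e-1)(f-1-e),\qquad\sum_{X\in\R}u_X=(f-1-e)\ell.
\end{equation}

Suppose $\R\neq\emptyset$. For $X\in\R$ we have $u_X^2\leq1+m(f-2)^2/4<p^2/4$, and $u_X\equiv d_Z$ by Proposition \ref{cong}. So these integers all equal one number $w$, which is prime to $p$. By (\ref{AR}), $\ell(w^2-1)=m(e-1)w$, whence $w$ divides $\ell$. Since $\ell\equiv md_Z\equiv mw$, we get $\ell/w\equiv m$. But (\ref{Acount}) gives $\ell^2<(m+1)(p-m)\leq(p-m)^2$, so $\ell/w=m$. This contradicts $\ell=m\lambda_0-1$.

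Hence $\R=\emptyset$. The remaining assertions follow from (\ref{Acount}) and (\ref{AR}), as $\ell\neq0$.
\end{proof}

\begin{prop}\label{caseA}
If $t_I=1$, then $p=5$ or $7$, $m=(p-1)/2$, and $d_Z=\pm(2\cos(2\pi/p)-1)$. Moreover, $\C$ has a simple object of Frobenius-Perron dimension $2\cos(\pi/p)$.
\end{prop}
\begin{proof}
For $j\neq0$, (\ref{Acol}) now reads $\sum_{X\in\T_j}[u_X]=\sum_i[\eta_i]+[1]$. No $u_X$ vanishes, so Lemma \ref{decomp} applies, with $m\lambda^2-2\lambda+\sum_i\mu_i^2=1$. Up to signs, the numbers $u_X$ for $X\in\T_j$ are therefore
\begin{itemize}
\item[(a)] $\eta_1,\dots,\eta_m,1$; or
\item[(b)] $\eta_1+1,\eta_2+1,\eta_3+1$, and $m=3$.
\end{itemize}
(The solution $m=2$, $\lambda=1$ gives (a), since then $\eta_1+1=-\eta_2$.)

We claim that $f=2$. Note that $d_Z^2\equiv u_Z=f-1$, so $u_X^2\equiv(f-1)d_X^2$ for all $X$. If (a) holds for some $j$, then $n_j=1$, and the two lists
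\[
f^2\ (m\text{ times}),\ 1\qquad\text{and}\qquad(f-1)(f+\lambda_j)^2\ (m\text{ times}),\ f-1
\]
agree modulo $p$ up to order. As $m\geq2$, this forces $f-1\equiv1$, so $f=2$. If (b) holds for all $j\neq0$, then $n_j=0$, so $p-3$ is a square by (\ref{Acount}). Since $d_Z$ is a unit of a cubic field, $1\equiv d_Z^6\equiv(f-1)^3$. As $3(f-1)=p-4$, the prime $p$ divides $27+64=91$. Hence $p=7$, and again $f=2$.

Thus $m=(p-1)/2$, the periods are the $c_x$ with $x\neq0$, and $m\lambda_0-1=\pm(m+1)$. So $\lambda_0=-1$, or $m=\lambda_0=2$; in the latter case $\eta_1+2=1-\eta_2$. Either way, $d_Z=\pm(c_{2x}-1)$ for some $x\neq0$.

Suppose that (b) holds for all $j\neq0$, so that $p=7$ and $|d_Z|=2\cos(2\pi/7)-1$. By (\ref{fp}), the Frobenius-Perron dimensions, rounded to two decimals, are
\[
1,\ 5.85,\ 11.34\ \text{ on }\Or_I,\qquad4.05\ \text{ on }\Or_Z,\qquad2.25,\ 3.25,\ 9.10\ \text{ on }\T_j\ (j\neq0).
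\]
Let $X\in\T_1$ have $\FPdim(X)\approx2.25$. It is the only such object of $\T_1$, so it is self-dual and $S_{X,X}$ is real. Since $\FPdim(X)^2\approx5.05$, the list forces $X\otimes X=I\oplus Z'$ with $Z'\in\Or_Z$. As $\theta_{Z'}=1$, (\ref{balance}) shows that $\theta_X^2S_{X,X}$ is real. This is impossible, because $\theta_X=\zeta$ and $S_{X,X}\neq0$.

So (a) holds for some $j$, and some $u_X$ equals $\pm c_{3x}=\pm c_x(c_{2x}-1)$. Then $\FPdim(X)=|c_x|$. A Frobenius-Perron dimension bounds the absolute values of its conjugates, so $|c_x|=2\cos(\pi/p)$ and $c_{2x}=2\cos(2\pi/p)$. By Lemma \ref{unique},
\[
|2\cos(2\pi/p)-1|<|2\cos(4\pi/p)-1|.
\]
This says $2\cos(2\pi/p)+2\cos(4\pi/p)<2$, which fails for $p\geq11$.
\end{proof}

\subsection{Modular fusion categories with $t_I\neq1$}\label{sub2}

In this subsection we assume $t_I=\zeta$. By (\ref{galois}), $m=(p-1)/2$, and $\Or_I$ has exactly one object in each $\T_j$ with $j$ a non-zero square. Put $b_0=1$ and $b_x=c_x$ for $1\leq x\leq m$. These numbers generate the ring of integers of $K$ as a group, with the single relation $\sum_xb_x=0$.

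The tensor $[1]+\sum_{x=0}^m[b_x]$ has the value $p$ if $a=\pm b$, and $0$ otherwise. Let $\epsilon'=\big(\frac{-1}p\big)\epsilon$. Then (\ref{key}) and (\ref{conic}) give
\begin{equation}\label{Bdim}
Q_j:=\sum_{X\in\T_j}[d_X]=[1]+\sum_{x=0}^m[b_x]+\epsilon'\sum_{\substack{0\leq x,y\leq m\\x^2+y^2=j\text{ in }\F_p}}b_x\otimes b_y.
\end{equation}
Recall that for $j\neq0$ the circle $x^2+y^2=j$ has $p-\big(\frac{-1}p\big)$ points in $\F_p^2$.

\begin{lemm}\label{sign}
If $p\geq11$, then $\epsilon'=1$.
\end{lemm}
\begin{proof}
The circle $x^2+y^2=2$ has at least $12$ points, and at most $8$ of them satisfy $xy=0$ or $x=\pm y$. So it has a point with $1<x<y\leq m$. Suppose $\epsilon'=-1$. Then the terms of $Q_2$ involving $b_1$ cancel, and those involving $b_x$ or $b_y$ add up to $[c_x-c_y]$. Let $\phi$ be the integral linear form sending $b_x$ to $1$, $b_1$ to $-1$ and the other generators to $0$. Then
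\[
\sum_{X\in\T_2}\phi(d_X)^2=1,\qquad\sum_{X\in\T_2}\phi(d_X)d_X=c_x-c_y.
\]
Hence some $d_X$ equals $\pm(c_x-c_y)\equiv0$, contrary to Proposition \ref{cong}.
\end{proof}

Suppose that $\epsilon'=1$ and $j\neq0$. Partition $\{0,\dots,m\}$ into the pairs $\{x,y\}$ with $x\neq y$ and $x^2+y^2=j$, and singletons. Call a singleton $\{x\}$ \emph{special} if $x=0$ or $2x^2=j$, and call all other parts \emph{ordinary}. Let $\beta_1,\dots,\beta_n$ and $\gamma_1,\dots,\gamma_g$ be the sums of the $b_x$ over the ordinary and the special parts. If $j$ is a square, the first term $[1]$ of (\ref{Bdim}) is accounted for by the object of $\T_j\cap\Or_I$. Otherwise $\{0\}$ is a special part. In both cases
\begin{equation}\label{Bplus}
\sum_{X\in\T_j\setminus\Or_I}[d_X]=\sum_{i=1}^n[\beta_i]+2\sum_{l=1}^g[\gamma_l].
\end{equation}
Lemma \ref{decomp} applies when $n\geq2$. In its first case, each coefficient $a_l$ of $\lambda=\sum_la_l\gamma_l$ satisfies $na_l^2-2a_l\leq2$. Hence $a_l\in\{0,1\}$, and $\lambda=0$ if $n\geq5$.

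\begin{prop}\label{large}
We have $p\leq11$.
\end{prop}
\begin{proof}
Suppose $p\geq17$, and let $j\neq0$. Let $k$ be the number of pairs not containing $0$, and $k'\leq1$ the number of special singletons other than $\{0\}$. Counting points on the circle gives $8k+4k'\leq p+1$, so $n=m-k-k'\geq(3p-9)/8>5$. Thus every $\beta_i$ is the dimension of an object of $\T_j\setminus\Or_I$. Letting $j$ vary, we find
\begin{itemize}
\item $m$ objects of residue $1$, namely those of $\Or_I$;
\item at least $m(m-1)$ objects of residue $2$, from the $x,j\neq0$ with $j-x^2$ a non-square;
\item $m$ objects of residue $3$, from the pairs $\{0,y\}$;
\item at least $m(m-2)/2$ objects of residue $4$, from the pairs $\{x,y\}$ with $xy\neq0$ and $x^2+y^2\neq0$.
\end{itemize}
Apply (\ref{budget}) with $Y$ of residue $2$ and divide by $m$. We get
\[
p^2\geq\nu(2)+(m-1)\nu(4)+\nu(6)+\frac{m-2}2\,\nu(8)=2(p-4)^2,
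\]
which is false for $p\geq17$.

Suppose $p=13$. For $j=1$ the parts are $\{0,1\},\{2,6\},\{3\},\{4\},\{5\}$, all ordinary. So the residues in $\T_j$ are $1,3,4,2,2,2$ for each of the six non-zero squares $j$. For $j=2$ the only pair is $\{4,5\}$, so there are six parts and $Q_2$ has rank $5$. Also
\[
Q_0=3[1]+[c_1+c_5]+[c_2+c_3]+[c_4+c_6]
\]
has rank $3$. Hence there are at least $6\cdot5+3=33$ further simple objects. For $r=1,\dots,6$, the values of $\nu(2r)+\nu(3r)+\nu(4r)$ are $44,59,45,41,47,37$. Adding the inequalities (\ref{budget}) for objects $Y$ of residues $2$, $3$ and $4$ gives
\[
3042=3\cdot169\cdot6\geq6(44+45+41+3\cdot59)+33\cdot37=3063,
\]
a contradiction.
\end{proof}

\begin{lemm}\label{p57}
If $p=5$ or $7$, then $\C$ has a simple object of Frobenius-Perron dimension $2\cos(\pi/p)$.
\end{lemm}
\begin{proof}
We first claim that $d_Z=\pm(2\cos(2\pi/p)-1)$, that $\ex(d_X)=0$ for $X\notin\Or_Z$, and that some object has residue $2$.

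Let $p=5$ and $\varphi=(1+\sqrt5)/2$. Every $d_X$ is of the form $\pm\varphi^k$. By (\ref{key}), $d_X^2\leq9<\varphi^6$. The number $N_k$ of simple objects of dimension $\pm\varphi^k$ equals $N_{-k}$, so it vanishes for $|k|>2$. By (\ref{orth}),
\[
N_0+3N_1+7N_2=25,\qquad N_0-2N_1+2N_2=0.
\]
So $N_1+N_2=5$, and Lemma \ref{unique} forces $N_2=1$ and $N_1=4$. Since $\varphi$ and $\varphi^{-1}$ are $c_1$ and $c_2$ up to order and signs, the claim follows.

Let $p=7$. The least absolute values of the conjugates of $c_1$, $1+c_1$ and $1-c_1$ are approximately $0.445$, $0.555$ and $0.247$. We have $Q_0=[c_1]+[c_2]+[c_3]+(2+\epsilon')[1]$, so by Lemma \ref{decomp} the dimensions in $\T_0$ are of the form $1$, $c_x$ or $1+c_x$. If $\epsilon'=1$, then (\ref{Bplus}) has $n=2$ for $j=1,3$. Both values of $\lambda$ lead to the same dimensions up to signs, namely
\[
1,\ 1+c_1,\ c_3,\ c_2,\ c_2\ \text{ in }\T_1,\qquad1+c_2,\ c_2,\ 1,\ 1\ \text{ in }\T_3.
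\]
The least value of $|d_X|$ is then attained more than once, contrary to Lemma \ref{unique}. So $\epsilon'=-1$, and
\begin{align*}
Q_1&=[1]+[1-c_1]+[c_3],\\
Q_3&=2[1]+[c_2]+[c_1-c_3]=3[1]+2[c_1]+2[c_3]+[1,c_1]+[1,c_3].
\end{align*}
The numbers $1,1-c_1,c_3$ form an integral basis, so they are the dimensions in $\T_1$. Expand the dimensions in $\T_3$ in the basis $1,c_1,c_3$. The coefficients of $c_1$ and of $c_3$ form orthogonal vectors of squared length $2$. Each has inner product $1$ with the vector of coefficients of $1$, which has squared length $3$. If the first two vectors have the same support, then $\pm(c_1-c_3)$ is a dimension, contrary to Proposition \ref{cong}. So their supports are disjoint, and the dimensions in $\T_3$ are $1,c_1,c_3,1+c_1,1+c_3$. This proves the claim.

In both cases $Z$ has residue $1$. By (\ref{budget}), the columns $I$ and $Z$ of $S$ have the same total excess, namely $m\ex(d_Z)$. In the column $Z$ this total is already reached in the rows indexed by $\Or_I$. If $X$ has residue $2$, the real number $S_{X,Z}\equiv\pm2$ therefore has excess zero, and it equals some $\pm c_x$ with $x\neq0$ by Lemma \ref{excess}. By (\ref{galois}), all its conjugates occur in the column $Z$ up to sign. One of them is
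\[
\pm2\cos(3\pi/p)=\pm2\cos(\pi/p)\,(2\cos(2\pi/p)-1),
\]
and (\ref{fp}) finishes the proof.
\end{proof}

\begin{lemm}\label{p11}
If $p=11$, then $\C$ has a simple object of Frobenius-Perron dimension $2\cos(\pi/11)$.
\end{lemm}
\begin{proof}
By Lemma \ref{sign}, $\epsilon'=1$, so $\epsilon=-1$. For $j=1$ the parts are $\{0,1\}$, $\{3,5\}$, $\{2\}$, $\{4\}$, all ordinary. For $j=2$ the ordinary parts are $\{2,3\},\{4\},\{5\}$ and the special parts are $\{0\},\{1\}$. Here $\lambda$ is $0$, $1$, $c_1$ or $1+c_1$, and $\sum_i[\mu_i]$ is respectively
\[
2[1]+2[c_1],\qquad[1+c_1]+[c_1],\qquad[1+c_1]+[1],\qquad[1-c_1].
\]
The first tensor has two decompositions into squares, and the others have one. Lemma \ref{decomp} thus leaves the following possibilities, A1 or A2 for $\T_1$ and one of B1--B5 for $\T_2$. We write $E=1+c_1+c_4$.
\[
\begin{array}{c|l|l|c}
&\text{dimensions}&\text{residues}&\sum\nu(2d_X)\\\hline
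\text{A1}&1,\ 1+c_1,\ c_3+c_5,\ c_2,\ c_4&1,3,4,2,2&64\\
\text{A2}&1,\ c_2+c_4,\ 1+c_1+c_2,\ E&1,4,5,5&31\\\hline
\text{B1}&c_2+c_3,\ c_4,\ c_5,\ 1,\ 1,\ c_1,\ c_1&4,2,2,1,1,2,2&86\\
\text{B2}&c_2+c_3,\ c_4,\ c_5,\ 1+c_1,\ 1-c_1&4,2,2,3,1&64\\
\text{B3}&\sigma_2(E),\ 1+c_4,\ 1+c_5,\ 1+c_1,\ c_1&5,3,3,3,2&64\\
\text{B4}&\sigma_4(E),\ c_1+c_4,\ c_1+c_5,\ 1+c_1,\ 1&5,4,4,3,1&53\\
\text{B5}&c_4+c_5,\ E,\ 1+c_1+c_5,\ 1-c_1&4,5,5,1&31
\end{array}
\]
Since $Q_0=\sum_{x=1}^5[c_x]+3[1]$, the set $\T_0$ has at least five objects, with dimensions of the form $1$, $c_x$ or $1+c_x$. They contribute at least $25$ to $\sum_X\nu(2d_X)$. If some object has residue $2$, then by (\ref{budget}) the two relevant entries of the last column add up to at most $(605-25)/5=116$. So A1 can occur only with B5, and A2 cannot occur with B1.

Up to sign and conjugation, every dimension is one of
\[
1,\quad c_1,\quad1+c_1,\quad1-c_1,\quad c_1+c_2,\quad c_1+c_4,\quad1+c_1+c_2,\quad E.
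\]
The least absolute values of their conjugates are approximately
\[
1,\quad0.285,\quad0.310,\quad0.169,\quad0.236,\quad0.373,\quad0.521,\quad0.088.
\]
By Lemma \ref{unique}, conjugates of $E$ cannot occur in both $\T_1$ and $\T_2$. Only the combinations (A2, B2) and (A1, B5) remain. In each, the object $Z'$ of dimension $E$ lies in $\Or_Z$.

We now compute an entry of $S$ in the row $Z'$. Let $W\in\T_q$ have dimension $c_4$, and suppose that $16-q=z^2\neq0$ in $\F_{11}$. Since $a^2\pm8ab+qb^2=(a\pm4b)^2-(zb)^2$, formula (\ref{key}) with $Y=I$ and formula (\ref{conic}) with $B=-1$ give
\begin{equation}\label{cross}
\sum_{X\in\T_j}d_X\otimes S_{X,W}=-\sum_{\substack{x,y\in\F_{11}\\x^2-y^2=j}}\zeta^{2x}\otimes c_{4x}\zeta^{2zy}.
\end{equation}

In the case (A2, B2), take $j=1$, $q=2$, $z=5$. The points $(x,y)$ are $(\pm1,0)$, $(\pm2,\pm5)$, $(\pm4,\pm2)$, and the right side of (\ref{cross}) is
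\begin{align*}
&-c_1\otimes c_4-c_2\otimes(2+c_5)-c_4\otimes(c_4+c_5)\\
&\quad=1\otimes c_4-(c_2+c_4)\otimes(1+c_5)-(1+c_1+c_2)\otimes1+E\otimes(1-c_4).
\end{align*}
In the case (A1, B5), take $j=2$, $q=1$, $z=2$. The points are $(0,\pm3)$, $(\pm4,\pm5)$, $(\pm5,\pm1)$, and the right side is
\begin{align*}
&-1\otimes2c_5-c_4\otimes(c_4+c_5)-c_5\otimes(2+c_4)\\
&\quad=-(c_4+c_5)\otimes(1+c_4)+E\otimes(1-c_5)-(1+c_1+c_5)\otimes1-(1-c_1)\otimes c_5.
\end{align*}
In both cases the four dimensions in $\T_j$ are linearly independent over $\Q$, so $S_{Z',W}$ is a conjugate of $1-c_1$. By (\ref{galois}), all conjugates of $1-c_1$ occur in the column $Z$ up to sign.

Put $C_k=2\cos(2\pi k/11)$. Then $d_Z=\pm(1+C_2+C_5)$ and $1-C_2=C_5(1+C_2+C_5)$. By (\ref{fp}), some simple object has Frobenius-Perron dimension $|C_5|=2\cos(\pi/11)$.
\end{proof}

\subsection{The classification}

We now drop the assumption $\C_\pt=\vvec$.

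\begin{theo}\label{main}
Let $p\geq5$ be a prime.
\begin{enumerate}
\item No modular fusion category of global dimension $p^2$ is simple.
\item If $p\geq13$, every pre-modular fusion category of global dimension $p^2$ is pointed.
\item A modular fusion category of global dimension $p^2$ is either pointed or Grothendieck equivalent to one of the four categories in (\ref{list}).
\end{enumerate}
\end{theo}
\begin{proof}
Let $\C$ be modular of global dimension $p^2$. Suppose $\C_\pt=\vvec$. By Propositions \ref{caseA} and \ref{large} and Lemmas \ref{p57} and \ref{p11}, we have $p\leq11$, and $\C$ has a simple object of Frobenius-Perron dimension $2\cos(\pi/p)$. Lemma \ref{small} gives a fusion subcategory of rank $(p-1)/2\geq2$. It is proper, since $|\Or_I|=(p-1)/2$ and $Z\notin\Or_I$.

If $\C_\pt\neq\vvec$, then either $\C_\pt$ is a proper non-trivial subcategory, or $\C$ is pointed and a subgroup of order $p$ provides one. This proves (1). Part (2) follows from the bound $p\leq11$ above and Theorem \ref{yu}(1). Part (3) follows from (1) and Theorem \ref{yu}(2).
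\end{proof}

\begin{rema}
The bounds on $p$ in (1) and (2) are sharp, by the simple categories of dimension $9$ in \cite{Y1} and by (\ref{list}). The proof of Theorem \ref{yu}(2) in \cite{Y2} involves computer calculations. We use that result only in (3), to name the fusion rings for $p\leq11$.
\end{rema}

\begin{theo}\label{prime}
Let $\A$ be a spherical fusion category whose global dimension is a prime $p$. Then either $\A$ is pointed, or $p=5$ and $\A$ is tensor equivalent to $\C(\ssl_2,3)_\ad\boxtimes\C(\ssl_2,3)_\ad^\sigma$, where $\sigma(\sqrt5)=-\sqrt5$.
\end{theo}
\begin{proof}
For $p\leq5$ this is \cite[Example 5.1.2]{O}, so let $p\geq7$. The Drinfeld center $\C$ of $\A$ is modular, with $\dim(\C)=p^2$ and $\tau^+=p$ \cite[Theorem 1.2]{Mu}. Hence $t_I=1$. Also $\FPdim(\C)=\FPdim(\A)^2$ \cite[Proposition 8.12]{ENO}.

If $\C_\pt=\vvec$, then Proposition \ref{caseA} and (\ref{fp}) give $p=7$ and
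\[
7/\FPdim(\A)=2\cos(2\pi/7)-1.
\]
The right side has a negative conjugate. But $\FPdim(\A)$ is totally positive, being a sum of squares of real cyclotomic numbers. Therefore $\C_\pt\neq\vvec$, and $\C$ is pointed by Theorem \ref{yu}(1). Then $\FPdim(\A)=p$, so $\A$ is pointed by \cite[Corollary 8.30]{ENO}.
\end{proof}

Our proof depends on the vectors in Lemma \ref{decomp} having squared length $2$, which is special to the dimension $p^2$. We do not know the answer in the next case.

\begin{ques}
Is every modular fusion category of global dimension $p^3$ pointed when the prime $p$ is large enough?
\end{ques}

\end{document}
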